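\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\Char}{\operatorname{Char}}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\F}{\mathscr F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Sharp micro-local analysis of type $(\rho,\delta)$]
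{Sharp micro-local analysis with Fourier Lebesgue spaces for
operators of type $(\rho,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0\le\delta<\rho\le1$, $q\in(0,\infty]$, let $\omega,\omega_0$ be
weights, and put $\omega_{[s]}=\omega\eabs\cdot^s$. We find a necessary
and sufficient condition on $\omega$, $q$ and $s$ for
\begin{multline}\tag*{(*)}
\WF_{\F L^q_{(\omega_{[-s]}/\omega_0)}}(\op(a)f)\subseteq
\WF_{\F L^q_{(\omega)}}(f)\\
\subseteq\WF_{\F L^q_{(\omega_{[s]}/\omega_0)}}(\op(a)f)\cup\Char(a)
\end{multline}
to hold for all $a\in S^{(\omega_0)}_{\rho,\delta}$ and
$f\in\mathscr S'(\rr d)$. For weights which are moderate of order $t$,
the optimal loss is $s=\delta(t+d|1/q-1/2|)$. We also characterize the
solid translation invariant quasi-Banach spaces for which there is no
loss, and, when $\delta\ge\rho$, all pairs of such spaces for which the
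first inclusion holds. When $s=0$, no point can be removed from
$\Char(a)$, whatever the symbol $a$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how pseudo-differential operators of type
$(\rho,\delta)$ act on wave-front sets of Fourier Lebesgue type. These
sets were introduced by Pilipovi\'c, Teofanov and Toft in \cite{PTT}.
Their main theorem says that (*) in the abstract holds with $s=0$ when
$\delta=0<\rho$ and $1\le q\le\infty$. For $0<\delta<\rho$ they state,
without the details of a proof, a version with the loss
$s=\delta(t+C)$. Here $t\ge0$ is such that
\begin{equation}\label{mod}
\omega(\xi+\eta)\lesssim\omega(\xi)\eabs\eta^t,
\end{equation}
and $C$ is a large constant which depends on $d$ and on the order of $f$.

To state our condition, divide the frequency space into cubes, the cube
at $\xi$ having side about $\eabs\xi^\delta$. Let $k_P$ be a corner of
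the cube $P$, and let $\Delta(P,Q)\ge1$ be the distance between two
cubes on this scale (see Subsection \ref{cubes}). We prove that each
inclusion in (*) holds for all $a$ and $f$, if and only if, for some $N$,
\begin{equation}\label{muck}
\nm{1/\omega}{\ell^u(P)}\nm\omega{\ell^w(Q)}
\lesssim\eabs{k_P}^s\Delta(P,Q)^N\quad\text{for all }P,Q,
\end{equation}
where $1/u=(1/2-1/q)_+$ and $1/w=(1/q-1/2)_+$. It follows that the best
value of the constant $C$ above is $d|1/q-1/2|$, regardless of $f$. It
also follows that (*) holds with $s=0$ precisely when $\delta=0$, or when
$q=2$ and $\omega$ is temperate on the scale of the cubes (Corollary
\ref{cormain}).

Behind this is a result for Fourier images of arbitrary solid
translation invariant quasi-Banach spaces (Theorem \ref{main}). We
introduce a condition on pairs of such spaces, called stability, which
involves only $\ell^2$ norms over cubes. Stability implies the first
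inclusion whenever $\rho>0$ and $\delta<1$. It is necessary for every
pair when $\delta\ge\rho$, and for every $(\rho,\delta)$ when the two
spaces differ only by the weight $\omega_0$. For $\delta<\rho$ the
second inclusion is equivalent to the first with the spaces
interchanged. In the other cases of $(\rho,\delta)\in[0,1]^2$ the
inclusions fail for all spaces (Theorem \ref{fail}). Finally we show,
for each individual symbol, that $\Char(a)$ is the smallest exceptional
set in the inclusion without loss (Theorem \ref{charopt}).

Stability is not necessary for all pairs when $\delta<\rho$, and we do
not characterize all such pairs. For two Fourier Lebesgue spaces with
exponents $q_1,q_2$, the only case left over is $0<\delta<\rho$,
$q_1>q_2$ with non-temperate weights. It does not occur in (*), and
Example \ref{ex} shows that no condition of our type can decide it.

\medspace

The theorem in \cite{PTT} was extended to Fourier images of solid Banach
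spaces by Coriasco, Johansson and Toft \cite{CJT}, still with $\delta=0$.
The closest result for $\delta>0$ is due to Sugimoto and Tomita
\cite{ST1,ST2}. For $1<q<\infty$, $\delta\le\rho$ and $\delta<1$, they
proved that $\op(S^m_{\rho,\delta})$ is bounded on the modulation space
$M^{2,q}$ exactly when $m\le-\delta d|1/q-1/2|$. Thus the case
$\omega=1$, $1<q<\infty$ of \eqref{muck} is the micro-local form of
their theorem. Kato and Tomita \cite{KT} showed that
$S^0_{\alpha,\alpha}$ acts without loss on $\alpha$-modulation spaces.
Garello and Morando \cite{GM} obtained (*) with $s=0$ for power weights
and a subclass of $S^m_{1,\delta}$, in which the first $x$-derivatives
cause no loss. For $L^2$ and $\delta>\rho$, the loss $d(\delta-\rho)/2$
goes back to H\"ormander \cite{Ho} and Hounie \cite{Hou}. To our
knowledge, the characterizations for general weights and spaces, and the
sharp loss for $q\ne2$ when $\delta>\rho$, are new.

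Our necessity proofs construct symbols whose output dominates a
prescribed sequence of Fourier coefficients. For this we adapt Nazarov's
proof \cite{Na} of the theorem of de Leeuw, Kahane and Katznelson
\cite{LKK}.

\medspace

The plan is the following. Section \ref{secprel} contains notation and
standard facts. In Section \ref{secwf} we describe the wave-front sets by
Fourier coefficients. The general theorem is proved in Section
\ref{secmain} and made explicit for Fourier Lebesgue spaces in Section
\ref{secfl}. Section \ref{secopt} deals with the characteristic set and
the excluded parameters.

\section{Preliminaries}\label{secprel}

In this section we fix the notation and list the known facts that we use.
We write $A\lesssim B$ when $A\le CB$ for a constant $C$, and $A\asymp B$
when $A\lesssim B\lesssim A$. Furthermore,
$\eabs\xi=(1+|\xi|^2)^{1/2}$, and $\F$ is the unitary Fourier transform.
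Periodic means $2\pi\zz d$-periodic in $x$, the torus $\mathbf T^d$ has
measure one, and $\widehat g(k)$ denotes the Fourier coefficients of a
periodic $g$. For a polynomially bounded sequence $c$ on $\zz d$ we put
$f_c=\sum_kc_ke^{i\scal kx}$.

\subsection{Weights and function spaces}
The class $\mathscr P(\rr d)$ consists of the positive measurable
functions which satisfy \eqref{mod} for some $t$.

\begin{defn}
A quasi-Banach space $E$ of measurable functions on $\rr d$ is called
\emph{admissible} if $\mathbf 1_{[0,1)^d}\in E$ and the following holds
for some $t_E\ge0$:
\begin{enumerate}
\item if $G\in E$ and $|F|\le|G|$ a.e., then $F\in E$ and
$\nm FE\lesssim\nm GE$;
\item $E$ is translation invariant, and
$\nm{F(\cdot-\eta)}E\lesssim\eabs\eta^{t_E}\nm FE$.
\end{enumerate}
\end{defn}

Examples are $L^q$, $0<q\le\infty$, and the spaces in \cite{CJT}. If $E$
is admissible and $\omega\in\mathscr P(\rr d)$, then so is
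$E_{(\omega)}=\{F;\ F\omega\in E\}$. By the Aoki--Rolewicz theorem and
completeness, $\nm{\sum|F_j|}E^p\lesssim\sum\nm{F_j}E^p$ for some $p>0$.
Hence, for a lattice $\Lambda$ and large $N$,
\begin{equation}\label{conv}
\sum_{\nu\in\Lambda}\eabs\nu^{-N}|F(\cdot+\nu)|\in E\quad\text{when }F\in E.
\end{equation}
We let $E^\flat$ be the space of sequences $c$ with
$\sum c_k\mathbf 1_{k+[0,1)^d}\in E$, with the induced quasi-norm. It is
solid, it contains $\eabs k^{-N}$ for large $N$, and
$|c_k|\lesssim\eabs k^{t_E}\nm c{E^\flat}$. Note that
$(L^q_{(\omega)})^\flat=\ell^q_{(\omega)}$.

\subsection{Pseudo-differential operators and characteristic points}
Let $\rho,\delta\in[0,1]$. For $\omega_0\in\mathscr P(\rr{2d})$, the
class $S^{(\omega_0)}_{\rho,\delta}$ consists of all
$a\in C^\infty(\rr{2d})$ with
$$
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha,\beta}\,
\omega_0(x,\xi)\eabs\xi^{\delta|\alpha|-\rho|\beta|}.
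$$
For $\omega_0=\eabs\xi^m$ this is $S^m_{\rho,\delta}$. As in \cite{PTT} we
always assume $\omega_0\in\mathscr P_{\rho,\delta}$, which means that
$\omega_0\in S^{(\omega_0)}_{\rho,\delta}$. We put
$\vartheta(\xi)=\omega_0(0,\xi)$. Then $\omega_0\asymp\vartheta$ for
bounded $x$, and $\omega_0$ is to be read as $\vartheta$ when it is the
weight of a space. In the same way, nothing is lost by letting $\omega$
depend on $\xi$ only.

For $f\in\mathscr S'$, the distribution $\op(a)f$ is given by
$$
\scal{\op(a)f}\psi=\scal{\F f}{a_\psi},\quad
a_\psi(\xi)=(2\pi)^{-d/2}\int a(x,\xi)\psi(x)e^{i\scal x\xi}\,dx,
$$
where $\psi\in C_0^\infty$. If $\delta<1$, integration by parts shows that
$\psi\mapsto a_\psi$ is continuous into $\mathscr S$. If $\delta=1$, we
only consider symbols with this property.

A point $(x_0,\xi_0)\in\rr d\times(\rr d\setminus0)$ lies outside
$\Char(a)$ when $|a|\gtrsim\omega_0$ for large $|\xi|$ in a conic
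neighbourhood of the point. For $\delta<\rho$ this agrees with the
definition in \cite{PTT} (see \cite{CJT}).

We need two classical facts about the usual wave-front set $\WF$ (see
\cite{Ta}). First,
\begin{equation}\label{micro}
\WF(\op(a)f)\subseteq\WF(f),\qquad a\in S^m_{\rho,\delta},\ \rho>0,\ \delta<1.
\end{equation}
No relation between $\rho$ and $\delta$ is needed here. Indeed, $\rho>0$
makes the kernel smooth and rapidly decreasing off the diagonal. After
localization in $x$, the kernel on the Fourier side is
$O(\eabs\eta^m\eabs{(\xi-\eta)/\eabs\eta^\delta}^{-N})$, which decreases
rapidly off any conic neighbourhood of the diagonal.

Secondly, let $\delta<\rho$, $a\in S^0_{\rho,\delta}$ and
$(x_0,\xi_0)\notin\Char(a)$. Then there is $b\in S^0_{\rho,\delta}$ with
\begin{equation}\label{param}
(x_0,\xi_0)\notin\WF(f-\op(b)\op(a)f),\qquad f\in\mathscr S'.
\end{equation}
If $\inf|a|>0$, then one $b$, with $\Char(b)=\emptyset$, serves for all
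points.

For periodic $a\in S^0_{\rho,\delta}$, $\delta<1$, let
$\widehat a(\nu,\xi)$ be the Fourier coefficients in $x$. They are
$O(\eabs{\nu/\eabs\xi^\delta}^{-N})$ for every $N$, and
$$
\op(a)f_c=f_{T_ac},\qquad(T_ac)_l=\sum_k\widehat a(l-k,k)c_k,
$$
with absolute convergence.

\subsection{Partitions of the frequency space}\label{cubes}
Let $\Omega_0=[-1,1)^d$, and let
$\Omega_j=[-2^j,2^j)^d\setminus[-2^{j-1},2^{j-1})^d$ for $j\ge1$. Fix
smooth $\chi_j\ge0$ which equal $1$ on $\Omega_j$, vanish on $\Omega_i$
for $|i-j|\ge2$, and satisfy
$|\partial^\beta\chi_j|\lesssim2^{-j|\beta|}$. For $0\le\gamma<1$, let
$\Q_\gamma$ be the partition obtained by cutting each $\Omega_j$ into
dyadic cubes $P=k_P+[0,L_P)^d$ of side $2^{\lfloor\gamma j\rfloor}$. In
sums and $\ell^q$ norms, $P$ stands for $P\cap\zz d$.

Let $\delta<1$ and $L_j=2^{\lfloor\delta j\rfloor}$. The letters $P,Q$
denote cubes in $\Q_\delta$, and
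$$
\Delta(P,Q)=1+|k_P-k_Q|/(L_P+L_Q).
$$
We write $P\sim Q$ when $P\subseteq\Omega_i$ and $Q\subseteq\Omega_j$ with
$|i-j|\le1$. Then $L_P\le2L_Q$ and $\eabs{k_P}\asymp\eabs{k_Q}$. Otherwise
\begin{equation}\label{far}
\Delta(P,Q)\gtrsim(\eabs{k_P}+\eabs{k_Q})^{1-\delta}.
\end{equation}
Considering the two cases separately, we get for some $N_0$
\begin{equation}\label{geom}
\eabs{k_Q}\lesssim\Delta(P,Q)^{N_0}\eabs{k_P},\qquad
\sup_P\sum_Q\Delta(P,Q)^{-N_0}<\infty.
\end{equation}
A family of cubes is \emph{separated} if their concentric $20$-fold
dilates are disjoint. By \eqref{geom}, each dilate meets a bounded number
of the others. Hence every $\Q_\gamma$ is a finite union of separated
families.

A weight $\omega$ is called \emph{$\delta$-temperate} if, for some $N$,
$$
\omega(l)\lesssim\Delta(P,Q)^N\omega(k),\qquad k\in P,\ l\in Q.
$$
The weights $\eabs\cdot^s$ are $\delta$-temperate, and every
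$\omega\in\mathscr P$ is $0$-temperate.

\subsection{Trigonometric polynomials}
We use three facts from \cite{Zy}. The first is Bernstein's inequality.
The second concerns de la Vall\'ee Poussin means: if $|m|\le1$ on
$\mathbf T^d$, $\nu_0\in\zz d$ and $n\in\mathbf N$, then there is $p$ with
\begin{equation}\label{vp}
|p|\le3^d,\qquad\widehat p(\nu)=
\begin{cases}\widehat m(\nu),&|\nu-\nu_0|_\infty\le n,\\
0,&|\nu-\nu_0|_\infty>2n.\end{cases}
\end{equation}
The third follows from van der Corput's second derivative test: the
polynomials
\begin{equation}\label{chirp}
H_L(x)=L^{-d/2}\sum_{|\nu|_\infty<L}e^{i\pi|\nu|^2/L}e^{i\scal\nu x}
\end{equation}
are bounded uniformly in $L\in\mathbf N$.

\section{Wave-front sets and Fourier coefficients}\label{secwf}

In this section we recall the definition of the wave-front sets and
express them by means of periodic distributions.

\begin{defn}
Let $E$ be admissible and $f\in\mathscr D'(\rr d)$. A point $(x_0,\xi_0)$
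lies outside $\WF_{\F E}(f)$ if $\mathbf 1_\Gamma\F(\fy f)\in E$ for some
$\fy\in C_0^\infty$ with $\fy(x_0)\ne0$ and some open cone
$\Gamma\ni\xi_0$.
\end{defn}

Discrete descriptions like the following one are known for Fourier
Lebesgue spaces \cite{JPTT,DV}. We include a proof which covers all
admissible spaces.

\begin{lemma}\label{disc}
Let $E$ be admissible. Then:
\begin{enumerate}
\item $(x_0,\xi_0)\notin\WF_{\F E}(f)$, if and only if
$(x_0,\xi_0)\notin\WF(f-f_c)$ for some $c\in E^\flat$;
\item for polynomially bounded $c$, the set $\WF_{\F E}(f_c)$ is empty,
if and only if $c\in E^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\F(\fy f_c)=\sum c_k(\F\fy)(\cdot-k)$. By \eqref{conv}, this
belongs to $E$ when $c\in E^\flat$, which gives both ``if'' parts. The
formula also shows that $\WF(f_c)$ has no directions in an open cone on
which $c$ vanishes.

Assume that $\mathbf 1_\Gamma\F(\fy f)\in E$. Let $\psi\in C_0^\infty$ be
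supported where $\fy\ne0$, and put $\theta=\psi/\fy$. The Schwartz function
$\F\theta(k-\cdot)\F(\fy f)$ has its spectrum in a compact set which is
independent of $k$. By Poisson's formula, its integral is a constant
times its sum over any translate of $h\zz d$, if $h$ is small. Hence, for
every $N$,
$$
|\F(\psi f)(k)|\lesssim\sum_{\nu\in h\zz d}\eabs\nu^{-N}|\F(\fy f)(\xi+\nu)|,
\qquad\xi\in k+[0,1)^d.
$$
The terms with $\xi+\nu\in\Gamma$ add up to a function in $E$, by
\eqref{conv}. Let $\Gamma_0\ni\xi_0$ be an open cone with closure in
$\Gamma\cup\{0\}$. For $k\in\Gamma_0$, the other terms have
$\eabs\nu\gtrsim\eabs k$, so their sum is $O(\eabs k^{-N'})$, with $N'$ as
large as we please. Thus
\begin{equation}\label{samp}
\big(\mathbf 1_{\Gamma_0}(k)\F(\psi f)(k)\big)_k\in E^\flat.
\end{equation}
If $\psi=1$ near $x_0$ and has small support, then $f=f_{c'}$ near $x_0$,
where $c'_k=(2\pi)^{-d/2}\F(\psi f)(k)$. We get (1) with
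$c=\mathbf 1_{\Gamma_0}c'$.

If $\WF_{\F E}(f_c)$ is empty, then \eqref{samp}, compactness of the
sphere and a partition of unity give $(\F(\psi f_c)(k))_k\in E^\flat$ for
every $\psi\in C_0^\infty$. When $\sum_n\psi(\cdot+2\pi n)=1$, this
sequence is $(2\pi)^{d/2}c$. This proves (2).
\end{proof}

In particular, $\WF_{\F E}(f)\subseteq\WF(f)$, and the wave-front set of a
sum lies in the union of the wave-front sets of its terms.

\section{Wave-front sets for pseudo-differential operators of type
$(\rho,\delta)$}\label{secmain}

In this section we prove the general theorem. Let $E_1,E_2$ be
admissible, and put
$$
\mathcal B=\F(E_1)_{(\vartheta)}\quad\text{and}\quad\mathcal C=\F E_2.
$$
We study the following two statements, each being required for all
$a\in S^{(\omega_0)}_{\rho,\delta}$ and all $f\in\mathscr S'(\rr d)$:
\begin{gather}
\WF_{\mathcal C}(\op(a)f)\subseteq\WF_{\mathcal B}(f),\tag{I}\\
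\WF_{\mathcal B}(f)\subseteq\WF_{\mathcal C}(\op(a)f)\cup\Char(a).\tag{II}
\end{gather}

Throughout this section and the next, $0<\rho\le1$, $0\le\delta<1$ and
$\tau=\min(\rho,\delta)$. The letter $R$ denotes cubes in $\Q_\tau$, which
refines $\Q_\delta$. We put
$$
[c]_P=\sum_{R\subseteq P}\nm c{\ell^2(R)}.
$$
For $\delta\le\rho$ this is just $\nm c{\ell^2(P)}$.

\begin{defn}
Let $c$ be polynomially bounded. We write $z\preceq c$ if there is a
function $\kappa\ge0$ on $[1,\infty)$, with
$\sup_\theta\theta^N\kappa(\theta)<\infty$ for every $N$, such that
\begin{equation}\label{sub}
\nm z{\ell^2(Q)}\le\sum_P\kappa(\Delta(P,Q))[c]_P\quad\text{for all }Q.
\end{equation}
The pair $(E_1,E_2)$ is called \emph{stable} if $c\in E_1^\flat$ and
$z\preceq c$ imply $z\in E_2^\flat$.
\end{defn}

By \eqref{far}, the terms in \eqref{sub} with $P\not\sim Q$ add up to
$O(\eabs{k_Q}^{-N})$ for every $N$.

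\begin{thm}\label{main}
Let $0<\rho\le1$, $0\le\delta<1$, $\omega_0\in\mathscr P_{\rho,\delta}$,
and let $E_1,E_2$ be admissible. Then:
\begin{enumerate}
\item if $(E_1,E_2)$ is stable, then {\rm(I)} holds;
\item if $\rho\le\delta$ or $E_1=E_2$, then {\rm(I)} holds only if
$(E_1,E_2)$ is stable;
\item if $\delta<\rho$, then {\rm(II)} holds, if and only if {\rm(I)}
holds with $E_1$ and $E_2$ interchanged.
\end{enumerate}
\end{thm}

The proof rests on three propositions and a lemma. We begin by removing
$\omega_0$ and passing to the torus.

\begin{prop}\label{red}
Each of {\rm(I)} and {\rm(II)} is equivalent to the same statement with
$\omega_0=1$. Moreover, {\rm(I)} holds, if and only if
$T_aE_1^\flat\subseteq E_2^\flat$ for every periodic
$a\in S^0_{\rho,\delta}$.
\end{prop}

\begin{proof}
The operators $\vartheta(D)^{\pm1}$ are bijective on $\mathscr S'$,
satisfy \eqref{micro}, and map $f_c$ to $f_{\vartheta^{\pm1}c}$. Hence
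Lemma \ref{disc} gives
$$
\WF_{\mathcal B}(f)=\WF_{\F E_1}(\vartheta(D)f).
$$
For $x$ near a given $x_0$, each $a\in S^{(\omega_0)}_{\rho,\delta}$ equals
$b\vartheta$ for a periodic $b\in S^0_{\rho,\delta}$. Conversely, if
$b\in S^0_{\rho,\delta}$, then $b\vartheta$ agrees near $x_0$ with some
$a\in S^{(\omega_0)}_{\rho,\delta}$. In both cases
$\op(a)f=\op(b)\vartheta(D)f$ near $x_0$, and $a$ and $b$ have the same
characteristic points there. This gives the first assertion, and shows
that periodic symbols suffice.

Let $\omega_0=1$. If (I) holds, then $T_aE_1^\flat\subseteq E_2^\flat$ by
Lemma \ref{disc}\,(2). For the converse, let
$(x_0,\xi_0)\notin\WF_{\mathcal B}(f)$ and take $c\in E_1^\flat$ as in
Lemma \ref{disc}\,(1). By \eqref{micro}, the point lies outside
$\WF(\op(a)f-f_{T_ac})$. Since $T_ac\in E_2^\flat$, it lies outside
$\WF_{\mathcal C}(\op(a)f)$.
\end{proof}

\begin{prop}\label{upper}
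If $a\in S^0_{\rho,\delta}$ is periodic and $c$ is polynomially bounded,
then $T_ac\preceq c$.
\end{prop}

\begin{proof}
Let $R\subseteq P$, $b=\partial_x^\alpha a$ and $k\in R$. The fundamental
theorem of calculus, applied in each variable, gives
$$
b(x,k)=\sum_{I\subseteq\{1,\dots,d\}}\int_{[0,L_R]^I}
(\partial_\xi^Ib)(x,k_R+y)\prod_{i\in I}\mathbf 1_{\{y_i<(k-k_R)_i\}}\,dy.
$$
Here $L_R^{|I|}|\partial_\xi^Ib|\lesssim L_P^{|\alpha|}$, because
$\tau\le\rho$. By Minkowski's inequality and Parseval's formula,
$$
\Big\Vert\sum_{k\in R}b(x,k)c_ke^{i\scal kx}\Big\Vert_{L^2(\mathbf T^d)}
\lesssim L_P^{|\alpha|}\nm c{\ell^2(R)}
$$
for every $c$. Leibniz' rule now shows that
$g=\sum_{k\in R}a(x,k)c_ke^{i\scal{k-k_P}x}$ satisfies
$\nm{\partial^\alpha g}{L^2}\lesssim L_P^{|\alpha|}\nm c{\ell^2(R)}$ for
all $\alpha$. We have $(T_a(\mathbf 1_Rc))_l=\widehat g(l-k_P)$, and
$\Delta(P,Q)\lesssim\eabs{(l-k_P)/L_P}$ for $l\in Q$. Hence
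$$
\nm{T_a(\mathbf 1_Rc)}{\ell^2(Q)}\le C_N\Delta(P,Q)^{-N}\nm c{\ell^2(R)}.
$$
Summation over $R$ gives \eqref{sub} with
$\kappa(\theta)=\inf_NC_N\theta^{-N}$.
\end{proof}

In the next lemma, (1) is the standard proof of Khintchine's inequality,
and (2) is a weighted variant of Nazarov's argument in \cite{Na}.

\begin{lemma}\label{naz}
Let $\mathbf G$ be a compact abelian group with normalized Haar measure,
and let $\{\phi_k\}$ be a finite set of distinct characters.
\begin{enumerate}
\item For any numbers $c_k$ there are signs $\ep_k$ such that
$g=\sum\ep_kc_k\phi_k$ satisfies $\nm c{\ell^2}=\nm g{L^2}\le2\nm g{L^1}$.
\item Let $F\ge0$, $\nm F{L^2}\le M\le2\nm F{L^1}$ and
$\nm z{\ell^2}\le M$. Then there is a function $m$ with $|m|\le1$ and
$\big|\int mF\overline{\phi_l}\big|\ge2^{-6}|z_l|$ for every $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The mean of $\nm g{L^4}^4$ over all signs is at most
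$3\nm c{\ell^2}^4$. Choose signs for which this bound holds, and use
$\nm g{L^2}^2\le\nm g{L^1}^{2/3}\nm g{L^4}^{4/3}$.

(2) We may assume that $M=1$. Let $\Phi(\zeta)=(1+|\zeta|^2)^{1/2}$. Choose
signs such that $g=\sum\ep_kz_k\phi_k$ maximizes $\int\Phi(g)F$, and put
$m=g/\Phi(g)$. Fix $l$, let $g_\theta=g-2\theta\ep_lz_l\phi_l$, and let
$J(\theta)=\int\Phi(g_\theta)F$ for $0\le\theta\le1$. Then
$J(1)\le J(0)$, and differentiation gives
$$
|J'(0)|\le2|z_l|\Big|\int mF\overline{\phi_l}\Big|,\qquad
J''(\theta)\ge4|z_l|^2\int\Phi(g_\theta)^{-3}F.
$$
Since $\nm{g_\theta}{L^2}\le1$, we have $J(\theta)\le\sqrt2$. By H\"older's
inequality,
$$
2^{-4}\le\Big(\int F\Big)^4\le J(\theta)^3\int\Phi(g_\theta)^{-3}F.
$$
Hence $J''\ge2^{-4}|z_l|^2$. Taylor's formula gives
$0\ge J'(0)+2^{-5}|z_l|^2$, and the assertion follows.
\end{proof}

We can now prove a converse of Proposition \ref{upper}.

\begin{prop}\label{lower}
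Let $z\preceq c$. Assume either that $\rho\le\delta$, or that
$\delta<\rho$ and the support of $c$ meets at most one cube of
$\Q_\delta$ in each $\Omega_j$. Then there are finitely many periodic
symbols $a_i\in S^0_{\rho,\delta}$, sequences $c^i$ with $|c^i|\le|c|$,
and a rapidly decreasing sequence $z^0$, such that
$$
|z|\le|z^0|+\sum_i|T_{a_i}c^i|.
$$
\end{prop}

\begin{proof}
We split the cubes $R$ which meet the support of $c$ into finitely many
families $\mathcal R$, each with cutoffs $\chi_R$ as follows. The function
$\chi_R$ equals $1$ on $R$ and $0$ on the other cubes of $\mathcal R$, the
supports have bounded overlap, $\eabs\xi\asymp\eabs{k_R}$ on the support
of $\chi_R$, and
$|\partial^\beta\chi_R|\lesssim\eabs{k_R}^{-\rho|\beta|}$. If
$\rho\le\delta$, we take separated families and cutoffs supported in the
concentric dilates $\frac32R$. In the other case we split according to
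the parity of $j$, where $R\subseteq\Omega_j$, and take $\chi_R=\chi_j$.

For $R\subseteq P$, put $\kappa_{R,Q}=\kappa(\Delta(P,Q))$ if $P\sim Q$,
and $\kappa_{R,Q}=0$ otherwise. On each $Q$ we split $z$ in proportion to
the contributions to \eqref{sub} from the cubes $P\not\sim Q$ and from the
different families. The first part is rapidly decreasing. After also
splitting $\Q_\delta$, it remains to treat the case when $z$ is supported
on a separated family $\mathcal S$ and
$$
\nm z{\ell^2(Q)}\le M_Q=\sum_{R\in\mathcal R}\kappa_{R,Q}\nm c{\ell^2(R)},
\qquad Q\in\mathcal S.
$$

For each $R\in\mathcal R$ choose $g_R=\sum_{k\in R}\ep_kc_ke^{i\scal kx}$
as in Lemma \ref{naz}\,(1). Then $F_Q=\sum_R\kappa_{R,Q}|g_R|$ satisfies
$\nm{F_Q}{L^2}\le M_Q\le2\nm{F_Q}{L^1}$. By Lemma \ref{naz}\,(2) there is
$m_Q$ with $|m_Q|\le1$ and
$$
|\widehat{m_QF_Q}(l)|\ge2^{-6}|z_l|,\qquad l\in Q.
$$
When $\kappa_{R,Q}\ne0$, let $p_{R,Q}$ be given by \eqref{vp} with
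$m=m_Q\overline{\sgn g_R}$, $\nu_0=k_Q-k_R$ and $n=2L_Q$. Since
$L_R\le2L_Q$, the functions $p_{R,Q}g_R$ and $m_Q|g_R|$ have the same
Fourier coefficients on $Q$, and the spectrum of $p_{R,Q}g_R$ lies in the
dilate $20Q$. Put
$$
a(x,\xi)=2^6\sum_{R\in\mathcal R}\chi_R(\xi)
\sum_{Q\in\mathcal S}\kappa_{R,Q}\,p_{R,Q}(x).
$$
For $R\subseteq P$, the degree of $p_{R,Q}$ is $O(\Delta(P,Q)L_P)$. By
Bernstein's inequality and \eqref{geom}, the derivatives of order $\alpha$
of the inner sum are $O(L_P^{|\alpha|})$. Hence $a\in S^0_{\rho,\delta}$.
Finally,
$$
\op(a)\sum_Rg_R=2^6\sum_{R,Q}\kappa_{R,Q}\,p_{R,Q}g_R.
$$
Since $\mathcal S$ is separated, the coefficient of this sum at
$l\in Q\in\mathcal S$ is $2^6\widehat{m_QF_Q}(l)$, whose modulus is at
least $|z_l|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{red} we may assume that $\omega_0=1$. Assertion (1)
follows from Propositions \ref{red} and \ref{upper}. For $\rho\le\delta$,
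assertion (2) follows from Propositions \ref{red} and \ref{lower}.

Next let $\delta<\rho$ and $E_1=E_2=E$, and assume (I). Then $E^\flat$ is
invariant under $T_a$ for all periodic $a\in S^0_{1,\delta}$. Such a symbol
cannot be chosen independently on neighbouring cubes, so we argue by
composition instead. Let $U$ be the discrete Fourier transform on each
cube,
$$
(Uc)_{k_P+l}=L_P^{-d/2}\sum_{k\in[0,L_P)^d}e^{-2\pi i\scal kl/L_P}c_{k_P+k},
\qquad l\in[0,L_P)^d.
$$
Let $c\in E^\flat$ be supported on a separated family of cubes, which lie
in sets $\Omega_j$ with $j$ of a fixed parity. Put
$a=\sum H_{L_j}(x)\chi_j(\xi)$, summed over these $j$. Then
$a\in S^0_{1,\delta}$ by Bernstein's inequality. Expanding $|l-k|^2$ in
\eqref{chirp}, we find on the cubes of the family that $T_ac=\mu U(\mu c)$,
where $\mu_{k_P+k}=e^{i\pi|k|^2/L_P}$. By solidity and a finite
decomposition, $UE^\flat\subseteq E^\flat$. The same holds for $U^{-1}$, by
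complex conjugation.

Assume that $c\in E^\flat$ and $\nm z{\ell^2(P)}\le\nm c{\ell^2(P)}$ for all
$P$. We apply Lemma \ref{naz} on each group $(\mathbf Z/L_P\mathbf Z)^d$,
with $F=|g|$. This gives signs $\ep$ and a sequence $m$, $|m|\le1$, with
$|z|\le2^6|U(mU^{-1}(\ep c))|$. Consequently,
\begin{equation}\label{block}
c\in E^\flat,\quad\nm z{\ell^2(P)}\le\nm c{\ell^2(P)}\text{ for all }P
\quad\Longrightarrow\quad z\in E^\flat.
\end{equation}

Now let $z\preceq c\in E^\flat$. By \eqref{block}, the sequence
$c'=\sum_P\nm c{\ell^2(P)}\mathbf 1_{\{k_P\}}$ belongs to $E^\flat$. If
$P\subseteq\Omega_j$ and $Q\sim P$, then $k_Q-k_P=L_{j-1}n$ with
$n\in\zz d$ and $\Delta(P,Q)\ge1+|n|/6$. Here $L_{-1}=1$. Define
$K\in C^\infty(\mathbf T^d)$ and $a\in S^0_{1,\delta}$ by
$$
\widehat K(n)=\sup_{\theta\ge1+|n|/6}\kappa(\theta),\qquad
a(x,\xi)=\sum_jK(L_{j-1}x)\chi_j(\xi).
$$
All entries of the matrix $T_a$ are non-negative, so
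$$
(T_ac')_{k_Q}\ge\sum_{P\sim Q}\kappa(\Delta(P,Q))\nm c{\ell^2(P)}.
$$
The remaining part of \eqref{sub} is rapidly decreasing. Since
$T_ac'\in E^\flat$, we get $z\in E^\flat$ from \eqref{block}. This proves
(2).

It remains to prove (3). The interchanged form of (I) reads
\begin{equation}\label{swap}
\WF_{\mathcal B}(\op(b)g)\subseteq\WF_{\mathcal C}(g),\qquad
b\in S^0_{\rho,\delta},\ g\in\mathscr S'.
\end{equation}
Together with \eqref{param}, it implies (II). Conversely, assume (II). If
$\inf|b|>0$, choose $a$ with $\Char(a)=\emptyset$ such that
$\op(a)\op(b)g-g$ is smooth. Then (II), with $f=\op(b)g$, gives
\eqref{swap}. An arbitrary $b$ is the difference of two such symbols,
namely $b+C$ and $C$ for a large constant $C$. The theorem is proved.
\end{proof}

\begin{rem}
For $\delta<\rho$, Theorem \ref{main} shows that each inclusion holds
without loss, that is, with $E_1=E_2=E$, if and only if $(E,E)$ is stable.
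For $\delta=0$ this is automatic by \eqref{conv}, and we recover the
inclusions of \cite{PTT,CJT}. For $\delta>0$, examples are given by the
quasi-norms $\nm{(\omega(k_P)\nm F{L^2(P)})_P}{\ell^q}$ with
$\delta$-temperate $\omega$. For power weights they define
$\alpha$-modulation spaces with $\alpha=\delta$ (cf. \cite{KT}). If
$\delta>\rho$, then (I) fails without loss for every $E$. In fact,
$\eabs\cdot^{s+d(\delta-\rho)/2}\preceq\eabs\cdot^s$ for all $s$, so
stability would put all powers of $\eabs\cdot$ in $E^\flat$.
\end{rem}

\section{The case of Fourier Lebesgue spaces}\label{secfl}

In this section we compute the stability condition when
$E_i=L^{q_i}_{(\omega_i)}$, where $q_i\in(0,\infty]$ and
$\omega_i\in\mathscr P(\rr d)$. Put
$$
\tfrac1u=\big(\tfrac12-\tfrac1{q_1}\big)_+,\quad
\tfrac1v=\big(1-\tfrac1{q_1}\big)_+,\quad
\tfrac1w=\big(\tfrac1{q_2}-\tfrac12\big)_+,\quad
\tfrac1r=\big(\tfrac1{q_2}-\tfrac1{q_1}\big)_+,
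$$
and
$$
A_P=\big\Vert\big(\nm{1/\omega_1}{\ell^u(R)}\big)_{R\subseteq P}\big\Vert_{\ell^v},
\qquad B_Q=\nm{\omega_2}{\ell^w(Q)}.
$$
By H\"older's inequality and its converse, these are the best constants in
\begin{equation}\label{best}
[c]_P\le A_P\nm{c\,\omega_1}{\ell^{q_1}(P)},\qquad
\nm{z\,\omega_2}{\ell^{q_2}(Q)}\le B_Q\nm z{\ell^2(Q)}.
\end{equation}

\begin{thm}\label{flthm}
Let $0<\rho\le1$, $0\le\delta<1$, $\omega_0\in\mathscr P_{\rho,\delta}$ and
$E_i=L^{q_i}_{(\omega_i)}$. Then:
\begin{enumerate}
\item $(E_1,E_2)$ is stable, if and only if, for some $N$,
\begin{equation}\label{crit}
\big(A_PB_Q\Delta(P,Q)^{-N}\big)_{P,Q}\in\ell^r(\Q_\delta\times\Q_\delta);
\end{equation}
\item if $q_1\le q_2$, or $\rho\le\delta$, or both $\omega_1$ and
$\omega_2$ are $\delta$-temperate, then {\rm(I)} is equivalent to
\eqref{crit}.
\end{enumerate}
\end{thm}

\begin{proof}
We write $\Delta=\Delta(P,Q)$. Assume \eqref{crit}, let
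$z\preceq c\in E_1^\flat$, and put
$y_P=\nm{c\,\omega_1}{\ell^{q_1}(P)}$. By \eqref{best} and \eqref{geom}, for
every $N_1$,
$$
\nm{z\,\omega_2}{\ell^{q_2}(Q)}\le\sum_P\kappa(\Delta)A_PB_Qy_P
\lesssim\sup_P\,(A_PB_Q\Delta^{-N})(\Delta^{-N_1}y_P).
$$
For large $N_1$, the last factor belongs to
$\ell^{q_1}(\Q_\delta\times\Q_\delta)$. H\"older's inequality gives
$z\in E_2^\flat$.

Assume instead that \eqref{crit} fails for every $N$. Call a set of pairs
$(P,Q)$ a matching if no $P$ and no $Q$ is repeated. For each $n\ge1$
there is a finite matching $\Pi_n$ with
$$
\nm{A_PB_Q\Delta^{-n}}{\ell^r(\Pi_n)}\ge8^n.
$$
For $r=\infty$ a single pair will do. For $r<\infty$, \eqref{geom} shows
that the pairs with $2^i\le\Delta<2^{i+1}$ form a union of $O(2^{iN_0})$
matchings. A uniform bound over all finite matchings would therefore give
\eqref{crit} for $N>n+N_0/r$.

Choose $y_P\ge0$ with $\nm y{\ell^{q_1}}\le2^{-n}$ and
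$\nm{A_PB_Q\Delta^{-n}y_P}{\ell^{q_2}(\Pi_n)}\ge4^n$. Then choose
$c^n,z^n\ge0$, supported on the first and the second cubes of $\Pi_n$
respectively, which give equality in \eqref{best} and satisfy
$$
\nm{c^n\omega_1}{\ell^{q_1}(P)}=y_P,\qquad
\nm{z^n}{\ell^2(Q)}=(2\Delta)^{-n}[c^n]_P,\qquad(P,Q)\in\Pi_n.
$$
Then $\nm{c^n\omega_1}{\ell^{q_1}}\le2^{-n}$ and
$\nm{z^n\omega_2}{\ell^{q_2}}\ge2^n$. Hence $c=\sum c^n\in E_1^\flat$ and
$z=\sum z^n\notin E_2^\flat$. Moreover, \eqref{sub} holds with
$$
\kappa(\theta)=\sum_n(2\theta)^{-n}\mathbf 1_{\{\theta\le\theta_n\}},
\qquad\theta_n=\max_{\Pi_n}\Delta,
$$
and this function is rapidly decreasing. This proves (1).

By Theorem \ref{main}, it remains to show that (I) fails when
$\delta<\rho$ and \eqref{crit} fails. First let $q_1\le q_2$, so that
$\Pi_n=\{(P_n,Q_n)\}$. For fixed $P$, the numbers $A_PB_Q\Delta^{-n}$ are
bounded uniformly in $Q$ and in large $n$, by \eqref{geom}. Hence
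$|k_{P_n}|\to\infty$. By summing only over a subsequence, we can arrange
that the support of $c$ meets at most one cube in each $\Omega_j$.
Propositions \ref{lower} and \ref{red} then show that (I) fails.

Next let the weights be $\delta$-temperate. Then
$B_Q\lesssim\Delta^{N_1}B_P$ for some $N_1$, so \eqref{crit} is equivalent
to $(A_PB_P)_P\in\ell^r$. Hence there is $y\in\ell^{q_1}$, $y\ge0$, with
$(A_PB_Py_P)_P\notin\ell^{q_2}$. We may assume that $y$ is supported on a
separated family, in sets $\Omega_j$ with $j$ of a fixed parity.

The weights are comparable to constants on each cube. Thus there are
$\ell^2$-normalized sequences $c^j,z^j$ on $[0,L_j)^d$ whose translates
give equality in \eqref{best}, up to fixed factors, on every cube in
$\Omega_j$. After changing signs in $c^j$, Lemma \ref{naz} and \eqref{vp}
give a polynomial $p_j$ of degree at most $2L_j$, with $|p_j|\le3^d$, such
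that $|\widehat{p_jf_{c^j}}|\ge2^{-6}|z^j|$. Let
$a=\sum p_j(x)\chi_j(\xi)\in S^0_{1,\delta}$, summed over the chosen
parity, and let $c=A_Py_Pc^j(\cdot-k_P)$ on $P\subseteq\Omega_j$. Then
$c\in E_1^\flat$, while
$\nm{\omega_2T_ac}{\ell^{q_2}(P)}\gtrsim A_PB_Py_P$. So (I) fails by
Proposition \ref{red}.
\end{proof}

We now return to the situation in the abstract.

\begin{cor}\label{cormain}
Let $0\le\delta<\rho\le1$, $q\in(0,\infty]$, $s\in\mathbf R$,
$\omega\in\mathscr P(\rr d)$ and $\omega_0\in\mathscr P_{\rho,\delta}$. Each
inclusion in {\rm(*)} holds for all $a\in S^{(\omega_0)}_{\rho,\delta}$ and
$f\in\mathscr S'$, if and only if \eqref{muck} holds for some $N$.
Furthermore:
\begin{enumerate}
\item for $\delta$-temperate $\omega$, the condition means that
$s\ge\delta d|1/q-1/2|$;
\item if \eqref{mod} holds, then $s=\delta(t+d|1/q-1/2|)$ satisfies the
condition, and for each $t\ge0$ there is such a weight for which no
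smaller $s$ does;
\item $s=0$ satisfies the condition, if and only if either $\delta=0$, or
$q=2$ and $\omega$ is $\delta$-temperate.
\end{enumerate}
\end{cor}

\begin{proof}
We first note that $\vartheta$ is $\delta$-temperate. Let $k\in P$,
$l\in Q$ and $\lambda=\max(\eabs k,\eabs l)$, so that
$|k-l|\lesssim\Delta(P,Q)\lambda^\delta$. If $|k-l|\le\lambda^\rho/2$, then
$\vartheta(k)\asymp\vartheta(l)$, since
$|\nabla\log\vartheta|\lesssim\eabs\cdot^{-\rho}$. Otherwise
$|k-l|\lesssim\Delta(P,Q)^{\rho/(\rho-\delta)}$, and we use that
$\vartheta\in\mathscr P$.

By Theorems \ref{main}\,(3) and \ref{flthm}, the two inclusions are
equivalent to \eqref{crit} with $q_1=q_2=q$ and with $(\omega_1,\omega_2)$
equal to $(\omega/\vartheta,\omega_{[-s]}/\vartheta)$ and
$(\omega_{[s]}/\vartheta,\omega/\vartheta)$, respectively. Since
$\vartheta$ and $\eabs\cdot^s$ are $\delta$-temperate, both conditions
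reduce to \eqref{muck}.

One of $u,w$ is infinite, and $1/u+1/w=|1/q-1/2|$. Hence the left-hand
side of \eqref{muck} is at least $L_P^{d|1/q-1/2|}$ when $P=Q$, and it is
always at most
$$
L_P^{d/u}L_Q^{d/w}\max_{k\in P,\,l\in Q}\omega(l)/\omega(k).
$$
Together with \eqref{geom}, this gives (1), (3) and the first part of (2).
For the second part, let $\Lambda$ be the set of all $k_P$. Take
$\omega=(1+\operatorname{dist}(\cdot,\Lambda))^t$ if $q\le2$, and the
reciprocal of this weight if $q>2$. Then \eqref{mod} holds and
$\omega(k_P)=1$. Also $1+\operatorname{dist}(k,\Lambda)\gtrsim L_P$ for a
fixed proportion of the points $k\in P$. So for $P=Q$ the left-hand side
of \eqref{muck} is $\gtrsim L_P^{t+d|1/q-1/2|}$.
\end{proof}

For power weights the answer is explicit for all exponents.

\begin{cor}
Let $0<\rho\le1$, $0\le\delta<1$, $\omega_i=\eabs\cdot^{s_i}$, and put
$$
\sigma=d\Big(\frac\tau u+\frac{\delta-\tau}v+\frac\delta w\Big).
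$$
Then {\rm(I)} holds, if and only if $s_1-s_2\ge\sigma$ when $q_1\le q_2$,
and $s_1-s_2>\sigma+d(1-\delta)/r$ when $q_1>q_2$. For $q_1=q_2=q$, the
sharp loss is
$$
\sigma=\delta d\,\Big|\frac1q-\frac12\Big|
+d(\delta-\rho)_+\min\Big(\frac12,\Big(1-\frac1q\Big)_+\Big).
$$
\end{cor}

\begin{proof}
We have $A_PB_P\asymp\eabs{k_P}^{\sigma+s_2-s_1}$, and $\Omega_j$ contains
$\asymp2^{jd(1-\delta)}$ cubes. Apply Theorem \ref{flthm}.
\end{proof}

In the case not covered by Theorem \ref{flthm}\,(2), the sizes of $A_P$
and $B_Q$ do not determine whether (I) holds.

\begin{example}\label{ex}
Let $d=1$, $0<\delta<\gamma<\rho$, $q_1=\infty$ and $q_2=2$. For large $j$
and $1\le i\le j^2$, consider the midpoints
$k_{j,i}=2^{j-1}+i2^{\lfloor\gamma j\rfloor}+L_j/2$ of cubes in $\Omega_j$.
For $\theta\in\{0,1\}$, define weights in $\mathscr P$ by
$$
\frac1{\omega_1(\xi)}=\sum_{j,i}\eabs{\xi-k_{j,i}}^{-2},\qquad
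\omega_2(\xi)^2=\sum_{j,i}j^{-2}\eabs{\xi-k_{j,i}-\theta i}^{-2}.
$$
Since $j^2\le L_j/4$, the two values of $\theta$ give comparable $B_Q$. For
$\theta=0$ we have $1/\omega_1\in E_1^\flat\setminus E_2^\flat$, so (I)
fails already for the identity operator.

Let $\theta=1$, $|c|\le1/\omega_1$ and $z=T_ac$, with
$a\in S^0_{\rho,\delta}$ periodic. The norms $\nm c{\ell^2(P)}$ are bounded,
so $z$ is bounded by Proposition \ref{upper}. Let $l=k_{j,i}+i+n$ with
$|n|\le j^2$. In the sum for $z_l$, the terms with
$|k-k_{j,i}|>2^{\gamma j}/4$ contribute $O(2^{-j})$. In the other terms,
$|c_k|\lesssim\eabs{k-k_{j,i}}^{-2}$, and $\widehat a(l-k,k)$ differs from
$\widehat a(l-k,2^{j-1})$ by $O(j^22^{(\gamma-\rho)j})$. Thus
$$
|z_l|\lesssim\sum_{n'}\eabs{n'}^{-2}|\widehat a(i+n-n',2^{j-1})|
+j^22^{(\gamma-\rho)j}.
$$
By Parseval's formula, $\sum_i|z_{k_{j,i}+i+n}|^2\lesssim1$ for
$|n|\le j^2$. For other $n$ this sum is $O(j^2)$. Hence
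$$
\nm{z\,\omega_2}{\ell^2}^2=\sum_jj^{-2}\sum_n\eabs n^{-2}
\sum_i|z_{k_{j,i}+i+n}|^2\lesssim\sum_jj^{-2}<\infty,
$$
and (I) holds by Proposition \ref{red}.
\end{example}

\section{Optimality of the characteristic set and of the range of
parameters}\label{secopt}

In this section we show that the other ingredients of (I) and (II) cannot
be improved. The first result holds for every symbol and every space,
stable or not.

\begin{thm}\label{charopt}
Let $0\le\delta<\rho\le1$, $a\in S^{(\omega_0)}_{\rho,\delta}$, and let
$E_1=E_2=E$ be admissible. For every $(x_0,\xi_0)\in\Char(a)$ there is
$f\in\mathscr S'$ with
$$
(x_0,\xi_0)\in\WF_{\mathcal B}(f)\setminus\WF_{\mathcal C}(\op(a)f).
$$
\end{thm}

\begin{proof}
As in the proof of Proposition \ref{red}, we may assume that $\omega_0=1$
and that $a$ is periodic. There are $x_n\to x_0$ and $\xi_n$ such that
$\lambda_n=|\xi_n|\to\infty$, $\xi_n/\lambda_n\to\xi_0/|\xi_0|$ and
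$a(x_n,\xi_n)\to0$. Fix $\delta<\gamma<\gamma'<\rho$, a large $M$, and
$\psi\in C_0^\infty$ with $\psi=1$ on the unit ball. Put
$$
\Psi_n(\xi)=\eabs{\lambda_n^{-\gamma}(\xi-\xi_n)}^{-M},\qquad
\Phi_n(\xi)=\Psi_n(\xi)\psi(\lambda_n^{-\gamma'}(\xi-\xi_n)),
$$
and $c^n_k=\Phi_n(k)e^{-i\scal k{x_n}}$. The symbol $b_n=a\Phi_n$ satisfies
$$
|\partial_x^\alpha\partial_\xi^\beta b_n(x,\xi)|
\lesssim\lambda_n^{\delta|\alpha|-\gamma|\beta|}\Psi_n(\xi).
$$
Moreover,
$\Psi_n(\xi-\theta\nu)\lesssim\eabs{\lambda_n^{-\delta}\nu}^M\Psi_n(\xi)$
for $0\le\theta\le1$. Taylor's formula in the second variable gives
\begin{multline*}
e^{i\scal l{x_n}}(T_ac^n)_l=\sum_\nu\widehat b_n(\nu,l-\nu)e^{i\scal\nu{x_n}}\\
=\sum_{|\alpha|<N}\frac{i^{|\alpha|}}{\alpha!}
\partial_x^\alpha\partial_\xi^\alpha b_n(x_n,l)
+O\big(\lambda_n^{d\delta-N(\gamma-\delta)}\Psi_n(l)\big).
\end{multline*}
The terms with $\alpha\ne0$ are $O(\lambda_n^{\delta-\gamma}\Psi_n(l))$. On
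the support of $\Phi_n$ we have
$a(x_n,l)=a(x_n,\xi_n)+O(\lambda_n^{\gamma'-\rho})$. Taking $N$ large, we get
$$
|T_ac^n|\le\ep_n\Psi_n,\qquad\ep_n\to0.
$$

For $|k-\xi_n|\le\lambda_n^{\gamma'}$ we have $\Psi_n(k)=|c^n_k|$. For other
$k$ we have $\Psi_n(k)\lesssim(\lambda_n+|k|)^{-M(\gamma'-\gamma)}$. Since
$\nm{c^n}{E^\flat}\gtrsim\lambda_n^{-t_E}$, it follows that
$\nm{\Psi_n}{E^\flat}\lesssim\nm{c^n}{E^\flat}$, provided $M$ is large enough.

Pass to a subsequence for which $\ep_n\le2^{-n}$, $\lambda_n\ge2^n$ and the
supports of the $c^n$ are disjoint. Then
$c=\sum n\,c^n/\nm{c^n}{E^\flat}$ is polynomially bounded,
$c\notin E^\flat$ and $T_ac\in E^\flat$. By Lemma \ref{disc},
$\WF_{\mathcal C}(\op(a)f_c)$ is empty, and $\WF_{\mathcal B}(f_c)$ is not.

By the location of the support of $c$, the only direction in $\WF(f_c)$ is
that of $\xi_0$. Since $\gamma>0$, summation by parts shows that each
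derivative of $f_{c^n}$ is $O(\lambda_n^{-N})$ for every $N$, locally
uniformly outside $x_0+2\pi\zz d$. So $f_c$ is smooth there. By
periodicity, $(x_0,\xi_0)\in\WF_{\mathcal B}(f_c)$.
\end{proof}

The last result covers the remaining parameters. For $\rho=0$ and
$\delta=1$ the phenomena are known, see \cite{PTT} and Parenti and Rodino
\cite{PR} respectively. We check that no choice of spaces avoids them.

\begin{thm}\label{fail}
Let $\rho,\delta\in[0,1]$, $\omega_0\in\mathscr P_{\rho,\delta}$, and let
$E_1,E_2$ be admissible. Then {\rm(I)} is false if $\rho=0$ or $\delta=1$,
and {\rm(II)} is false if $\rho\le\delta$.
\end{thm}

\begin{proof}
In each case $f$ and $b\in S^0_{\rho,\delta}$ are periodic, and
$a=\psi(x)b(x,\xi)\vartheta(\xi)$, where $\psi\in C_0^\infty$ equals $1$ near
$[-\pi,\pi]^d$. Then $\op(a)f=\psi\op(b)\vartheta(D)f$. We let $M$ be a large
integer and $\mathbf e=(1,0,\dots,0)$. In the last two cases,
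$\widehat b(\nu,\xi)\ne0$ implies $|\nu+\xi|\gtrsim|\xi|$, so $\op(a)$ is
defined on $\mathscr S'$ also when $\delta=1$.

Let $\rho=0$. The distribution $f=\sum\eabs k^{2M}e^{i\scal kx}$ is smooth
outside $2\pi\zz d$. By Lemma \ref{disc}, $\WF_{\mathcal C}(\vartheta(D)f)$
contains a point $(x_0,\xi_0)$. Take $b=e^{-i\scal y\xi}$, where
$x_0+y\in[-\pi,\pi]^d\setminus0$. Then (I) fails at $(x_0+y,\xi_0)$.

Let $\delta=1$. With sums over even $j\ge2$, put
$$
b=\sum_je^{-i2^{j+2}x_1}\chi_j(\xi),\qquad f=\sum_j2^{jM}e^{i2^{j-1}x_1}.
$$
The only direction in $\WF(f)$ is $\mathbf e$. On the other hand,
$$
\op(b)\vartheta(D)f=\sum_j\vartheta(2^{j-1}\mathbf e)2^{jM}e^{-7i2^{j-1}x_1}
$$
has a non-empty wave-front set with respect to $\mathcal C$, in the
direction $-\mathbf e$. So (I) fails.

Let $\rho\le\delta$. Take $H=H_L$ from \eqref{chirp}, and
$\fy\in C_0^\infty((-\frac12,\frac12)^d)$ with $0\le\fy\le1=\fy(0)$. Put
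$$
h(x,\xi)=\nm H{L^2}^{-2}H(x)\sum_k\overline{\widehat H(k)}
e^{-i\scal kx}\fy(\xi-k).
$$
Then $\op(h)H=H$. Since $H$ is uniformly bounded, $\nm H{L^2}\ge1$ and
$|\widehat H(k)|\le L^{-d/2}$, we can fix $L$ so that $|h|\le1/2$. Let
$n_j=\lceil4^{j\rho}\rceil$, $\xi_j=16L\,4^j\mathbf e$, and
$$
b=1-\sum_{j\ge1}h\big(n_jx,(\xi-\xi_j)/n_j\big),\qquad
g=\sum_{j\ge1}|\xi_j|^Me^{i\scal{\xi_j}x}H(n_jx).
$$
The terms in the first sum have disjoint supports in $\xi$. Hence
$b\in S^0_{\rho,\rho}\subseteq S^0_{\rho,\delta}$, $|b|\ge1/2$ and
$\op(b)g=0$. For $f=\vartheta(D)^{-1}g$ we get $\op(a)f=0$, and $a$ has no
characteristic points over $[-\pi,\pi]^d$. But $\widehat g\notin E_1^\flat$,
so $\WF_{\mathcal B}(f)$ has points over this cube, by Lemma \ref{disc}.
Thus (II) fails.
\end{proof}

\end{document}
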